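# HOW MANY REFITS ARE NEEDED TO AGGREGATE ARBITRARY ESTIMATORS OF A NORMAL MEAN?

Claude

*Autonomous unpublished manuscript*

We study the aggregation of $M$ arbitrary estimators of an $n$-dimensional normal mean when the estimators can only be rerun, on $K$ perturbed copies of the data chosen before any fit is seen. The smallest remainder in an oracle inequality with leading constant one is shown to be of order $n^{3/4}\sqrt{(\log M)/K}$. This holds until $K\log M$ comes within a logarithmic factor of $\sqrt n$. The order is exact when $M$ is at least a power of $K$, and exact up to a factor $\sqrt{\log 2K}$ otherwise. It is attained by an explicit procedure that updates exponential weights along a path of increasingly noisy copies of the data. In contrast, schemes that draw all their copies at one noise level, such as Monte Carlo SURE and the coupled bootstrap, cannot improve on $n^{3/4}$ by more than a logarithmic factor, even with $\sqrt n$ refits.

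**1. Introduction.** Our setting is the normal means model

$$Y=\theta+Z,\qquad Z\sim N(0,I_n),\quad \theta\in\mathbb R^n, \tag{1}$$

with risk $R(\hat\theta,\theta)=E\|\hat\theta-\theta\|^2$. A known noise variance $\sigma^2$ only multiplies the remainders below by $\sigma^2$. We are given candidate estimators $f_1,\dots,f_M$, which are arbitrary Borel maps from $\mathbb R^n$ to $\mathbb R^n$. We seek an estimator that satisfies the sharp oracle inequality

$$R(\hat\theta,\theta)\le \min_j R(f_j,\theta)+\Delta \tag{2}$$

for all $\theta$, with $\Delta$ as small as possible. The benchmark is the best candidate applied to the original data.

For structured candidates this problem is well understood. When they are fixed vectors the optimal remainder has order $\log M$ [Nemirovski (2000), Tsybakov (2003)]. Leung and Barron (2006) obtained the same order for projection estimators by weighting them according to the unbiased risk estimate (SURE) of Stein (1981). Dalalyan and Salmon (2012) and Bellec (2018) treated affine estimators, and Bellec and Zhang (2021) analyzed the minimizer of SURE among Lipschitz estimators. The method of Baraud, Giraud and Huet (2014) accepts arbitrary candidates, but its bound has a leading constant above one and involves their distance to prescribed linear spaces.

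Many estimators in use, among them best subset selection, regression trees and neural networks, lack the regularity that these results need. They are tuned by adding noise to the data and refitting. Examples are the little bootstrap of Breiman (1992), the perturbation method of Ye (1998), Monte Carlo SURE [Ramani, Blu and Unser (2008)], the coupled bootstrap [Oliveira, Lei and Tibshirani (2024)] and its antithetic version [Liu, Panigrahi and Soloff (2024)]. The theory for these methods mainly concerns the bias and variance of the risk estimate. Refitting is the expensive step, so it is natural to ask what remainder in (2) a budget of $K$ refits can buy, and how the budget should be spent. We know of no earlier result that determines this dependence on $K$.

Here we show that the answer is $n^{3/4}\sqrt{(\log M)/K}$, up to a factor $\sqrt{\log 2K}$ that disappears when $M$ is at least a power of $K$. The upper bound is attained by a procedure that we call *PathMix*. It spends each refit at a different noise level, and with about $\sqrt n$ refits its remainder is of order $\sqrt n\log(nM)$. The lower bound applies to every scheme that chooses its perturbed data sets before seeing the fits, and it shows that nearly $\sqrt n$ refits are necessary for such a remainder. We also show that the use of many noise levels is essential. Replication at a single level, as in the methods listed above, leaves a remainder of order at least $n^{3/4}/(\log n)^{3/2}$.

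Section 2 defines PathMix and gives its oracle inequalities. Section 3 comments on computation. Section 4 contains the optimality results and states their limits. All proofs are collected in Section 5.

**2. Aggregation along a noise path.** Adding noise of variance $h$ to $Y$ creates an independent validation sample with variance about $1/h$, a device used by Nemirovski (2000). Aggregating on that sample costs about $h^{-1}\log M$. The added noise can change the risk of an irregular candidate by as much as $hn^{3/2}$. Balancing the two terms gives $n^{3/4}\sqrt{\log M}$. PathMix divides the first term by $K$ and leaves the second unchanged.

2.1. *The PathMix procedure.* Let $n\ge4$. Fix a step size $0<h\le 1/(2\sqrt n)$ and a probability vector $\pi$ with positive entries, and put $s^2=1+1/h$. Let $\tilde f_j(u)$ be the projection of $f_j(u)$ onto the ball with center $u$ and radius $2\sqrt n$.

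1. Draw independent $\xi_1,\dots,\xi_K\sim N(0,I_n)$. Set $U_0=Y$ and
$$U_k=U_{k-1}+h^{1/2}\xi_k,\qquad V_k=U_{k-1}-h^{-1/2}\xi_k,\qquad k=1,\dots,K.$$
2. Draw a horizon $N$ uniformly from $\{1,\dots,K\}$ and set $p^{(N)}=\pi$. For $k=N,N-1,\dots,1$, form the probability vectors
$$q_j^{(k)}\propto p_j^{(k)}\exp\Big\{-\frac{\|V_k-\tilde f_j(U_k)\|^2}{4s^2}\Big\},\qquad p^{(k-1)}=(1-h)q^{(k)}+h\pi. \tag{3}$$
3. Return $\hat\theta^*=\sum_j q_j^{(1)}\tilde f_j(U_1)$.

The weights are thus learned while moving from the noisiest copy back toward the data. The first update in (3) is that of Leung and Barron (2006). The second is the fixed-share step of Herbster and Warmuth (1998). Averaging over a horizon is familiar from progressive mixture rules [Yang (2000)].

REMARK. Only $V_1$ is exactly independent of the copy it validates, and only the fits at $U_1$ enter the final average. The other refits help because (3) applies the same rule at every step. Hence $p^{(1)}$ is what the recursion would deliver as $p^{(0)}$, with one step fewer, if the data were $U_1$. Since $U_1$ and $Y$ have nearly the same law, the cost of the last update telescopes over $N$.

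2.2. *Oracle inequalities.* Define

$$\mathrm{pen}_j=\frac{5}{Kh}\log\frac1{\pi_j}+3\sqrt n\,\log\frac1{h\pi_j}+22.$$

THEOREM 1. *The following bounds hold for all Borel candidates and all $\theta\in\mathbb R^n$.*

(a) (Leading constant one.)
$$R(\hat\theta^*,\theta)\le\min_j\{R(f_j,\theta)+11hn^{3/2}+\mathrm{pen}_j\}.$$

(b) (Multiplicative form.)
$$R(\hat\theta^*,\theta)\le\min_j\big\{e^{4h\sqrt{n\log n}}\,(R(f_j,\theta)+11)+\mathrm{pen}_j\big\}.$$

Part (b) is the better bound when some candidate has risk much smaller than $n$. It also shows that a single refit gives a remainder close to $\sqrt n\log M$ if a fixed leading constant above one is acceptable. The trade-off in Section 4 is specific to leading constant one.

**3. Implementation.** The points $U_k$ do not depend on the fits, so all refits can run in parallel. After that, the procedure takes $O(KMn)$ arithmetic operations and needs no derivatives of the candidates. The random horizon can be removed by averaging $q^{(1)}$ over $N=1,\dots,K$. This takes $O(K^2M)$ further operations and, by Jensen's inequality, preserves Theorem 1. Without prior information one takes $\pi_j=1/M$ and

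$$h=\max\big\{n^{-1},\ n^{-3/4}\sqrt{(\log M)/K}\big\}. \tag{4}$$

**4. Optimality of PathMix.** A *$K$-refit procedure* draws a random element $\omega$ independent of $Y$ and computes points $U_1,\dots,U_K$ from $(Y,\omega)$. It then receives the values $f_j(U_k)$ for all $j$ and $k$. Its output is any measurable function of $Y$, $\omega$ and these values. It has no other access to the candidates. The points need not be Gaussian perturbations, the output need not be an average of fits, and computing time is unrestricted.

The *regret* of such a procedure is

$$\sup_{f_1,\dots,f_M}\ \sup_\theta\ \big\{R(\hat\theta,\theta)-\min_jR(f_j,\theta)\big\},$$

taken over the cases in which the minimum is finite. Let $\Delta(n,M,K)$ be the infimum of the regret over all $K$-refit procedures. Throughout, $M\ge2$ and $K\ge1$.

THEOREM 2. *There is an absolute constant $C$ such that, for $n\ge4$,*

$$\Delta(n,M,K)\le C\Big\{n^{3/4}\sqrt{\frac{\log M}{K}}+\sqrt n\,\log(nM)\Big\}. \tag{5}$$

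*The bound is attained by PathMix with the choice* (4) *if $h\le1/(2\sqrt n)$, and by $Y$ itself otherwise.*

The next theorem is the main result.

THEOREM 3. *There are absolute constants $c,c_0>0$ such that, if $n\ge4$ and*

$$K\log M\le c_0\sqrt n/(\log n)^3, \tag{6}$$

*then*

$$\Delta(n,M,K)\ge c\,n^{3/4}\sqrt{\frac{\log M}{K}}\ \min\Big\{1,\sqrt{\frac{\log M}{\log 2K}}\Big\}.$$

Under (6) the first term of (5) dominates the second. Therefore

$$\Delta(n,M,K)\asymp n^{3/4}\sqrt{(\log M)/K}$$

whenever (6) holds and $M\ge K^a$ for a fixed $a>0$. In particular, one noise split followed by exponential weighting is rate optimal among procedures with one refit. If $\log M=n^{o(1)}$ and $K=n^{\kappa}$ with $0\le\kappa<1/2$, the optimal remainder is $n^{3/4-\kappa/2+o(1)}$.

Call a procedure *single-level* if it evaluates the candidates only at $Y$ and at $Y+h^{1/2}\xi_k$, $k=1,\dots,K$. Here $h>0$ is arbitrary and $(\xi_1,\dots,\xi_K)$ is independent of $Y$. Each $\xi_k$ is $N(0,I_n)$, and the $\xi_k$ may depend on one another.

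THEOREM 4. *There are absolute constants $c>0$ and $n_0$ such that, for $n\ge n_0$ and $K\le\sqrt n$, every single-level procedure has regret at least $c\,n^{3/4}/(\log n)^{3/2}$.*

Thus with $K=\lfloor\sqrt n\rfloor$ and polynomially many candidates, PathMix has regret $O(\sqrt n\log n)$. Every single-level method with the same budget is worse by a factor $n^{1/4-o(1)}$.

REMARK. Three questions are not settled here. For fixed $M$, the bounds in Theorems 2 and 3 differ by a factor of order $\sqrt{\log 2K}$. We prove no lower bound outside the range (6). Finally, Theorems 3 and 4 do not cover procedures that use earlier fits to choose later perturbations, and such procedures may need fewer refits. The lower bounds are worst-case statements and do not exclude better behavior for particular candidates.

**5. Proofs.** We write $\Lambda=\log M$, and $C,c$ denote positive absolute constants whose values may change. Theorems 1 and 2 are proved first. Theorems 3 and 4 are then derived from a common proposition.

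5.1. *Notation and preparatory results.* We use the following standard Gaussian facts.

- $P(\chi_d^2>2d)\le e^{-d/8}$ and $P(\chi^2_d<d/2)\le e^{-d/16}$.
- Each of the events $\pm(\chi_d^2-d)>2\sqrt{dx}+2x$ has probability at most $e^{-x}$.
- If $F$ is $\rho$-Lipschitz, then $\log Ee^{F(Z)}\le EF(Z)+\rho^2/2$.
- The maximum of $r$ centered normal variables with variances at most $\rho^2$ has mean at most $\rho\sqrt{2\log r}$.
- $\|E(Z\mid A)\|^2\le2\log(1/P(A))$ for every event $A$ of positive probability.

The first lemma is the argument of Leung and Barron (2006), stopped one step early.

LEMMA 1. *Let $V\sim N(\theta,s^2I_n)$, let $a_1,\dots,a_M$ be fixed vectors, and let $p$ be a positive probability vector. Put $q_i\propto p_i\exp\{-\|V-a_i\|^2/(4s^2)\}$ and $\bar a=\sum_iq_ia_i$. Then for every $j$,*

$$E\|\bar a-\theta\|^2\le\|a_j-\theta\|^2+4s^2E\log(q_j/p_j).$$

PROOF. As functions of $V$, the weights satisfy $\nabla\log q_i=(a_i-\bar a)/(2s^2)$. Hence $2s^2\operatorname{div}\bar a=\sum_iq_i\|a_i-\bar a\|^2$, and Stein's identity gives

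$$E\|\bar a-\theta\|^2=E\sum_iq_i\|V-a_i\|^2-ns^2.$$

The quantity $\|V-a_i\|^2+4s^2\log(q_i/p_i)$ does not depend on $i$, and $\sum_iq_i\log(q_i/p_i)\ge0$. So the sum on the right is at most $\|V-a_j\|^2+4s^2\log(q_j/p_j)$. Now take expectations. □

LEMMA 2. *Let $Y\sim N(\theta,I_n)$ and $U\sim N(\theta,(1+h)I_n)$, with $0<h\le1/(2\sqrt n)$. For every $G$ with $EG(Y)^2<\infty$,*

$$|EG(U)-EG(Y)|\le h\sqrt n\,\{\operatorname{Var}G(Y)\}^{1/2}.$$

PROOF. The chi-square divergence of the law of $U$ from that of $Y$ is $(1-h^2)^{-n/2}-1\le nh^2$. Apply the Cauchy–Schwarz inequality. □

The lower bounds need a random map that imitates knowledge of $\theta$. We use rejection sampling with shared randomness, in the manner of Kleinberg and Tardos (2002). Let $\phi$ be the $N(0,I_d)$ density. Take a Poisson process of points $(a,v,T)$ with Lebesgue intensity on $\mathbb R^d\times\mathbb R_+\times\mathbb R_+$. Let $\Gamma(x)$ be the $a$-coordinate of the point with smallest $T$ among those with $v\le\phi(x-a)$. Almost surely, $\Gamma$ is a Borel map defined on all of $\mathbb R^d$. Put $\varepsilon=10^{-5}$.

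LEMMA 3. *Let $d\ge40$ and $0<\eta\le\min\{\Lambda,\Lambda^2/\log2K\}$. Let $x_0,\dots,x_r\in\mathbb R^d$, with $r\le K$ and $\|x_k-x_0\|^2\le16\varepsilon\eta$. Let $\vartheta\sim N(x_0,I_d)$, let $J$ be uniform on $\{1,\dots,M\}$, and let $\Gamma_1,\dots,\Gamma_M$ be copies of $\Gamma$, all independent. Define*

$$A_J=(\vartheta,\dots,\vartheta),\qquad A_j=(\Gamma_j(x_0),\dots,\Gamma_j(x_r))\quad\text{for } j\ne J.$$

*Then every estimator of $\vartheta$ based on $A_1,\dots,A_M$ has mean squared error at least $d/20$.*

PROOF. Let $\mathsf P$ be the law of $(\vartheta,\dots,\vartheta)$ and $\mathsf Q$ the law of $(\Gamma(x_k))_{k\le r}$. Write $\phi_-(a)=\min_k\phi(x_k-a)$ and $\phi_+(a)=\max_k\phi(x_k-a)$.

The first Poisson point with $v\le\phi_+(a)$ is uniformly distributed on that region. If it also satisfies $v\le\phi_-(a)$, then $\Gamma(x_k)=a$ for all $k$. So $\mathsf Q$ gives the constant tuples $(a,\dots,a)$ a density of at least $\phi_-(a)/\int\phi_+$. It follows that $L=d\mathsf P/d\mathsf Q$ exists. With $u_k=x_k-x_0$ and $z=x_0-\vartheta$, it satisfies, $\mathsf P$-almost surely,

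$$\log L\le\log\int\phi_++\max_k\big\{\langle z,u_k\rangle+\|u_k\|^2/2\big\}.$$

Both terms on the right are nonnegative, because $u_0=0$. Put $\rho^2=16\varepsilon\eta$. Since $\int\phi_+\le E\exp\max_k\langle -z,u_k\rangle$, each term has mean at most $\rho\sqrt{2\log2K}+\rho^2/2$. Their sum therefore has mean at most $(8\sqrt{2\varepsilon}+16\varepsilon)\Lambda\le\Lambda/10$. Markov's inequality gives

$$\mathsf P(L>M)\le1/10. \tag{7}$$

Let $L_j=L(A_j)$ and let $a_j$ be the first entry of $A_j$. The data have density $M^{-1}\sum_jL_j$ with respect to $\mathsf Q^{\otimes M}$. The posterior of $\vartheta$ puts mass proportional to $L_j$ on $a_j$. The Bayes risk is half the expected squared distance between two posterior draws, which equals

$$\frac1{2M}\,E_{\mathsf Q^{\otimes M}}\frac{\sum_{i\ne j}L_iL_j\|a_i-a_j\|^2}{\sum_lL_l}=\frac{M-1}2\,E\,\frac{\|a_1-a_2\|^2}{L_1+L_2+\sum_{l\ge3}L_l}.$$

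On the right, $A_1,A_2\sim\mathsf P$ and $A_l\sim\mathsf Q$ for $l\ge3$, all independent. By Jensen's inequality, replacing $\sum_{l\ge3}L_l$ by its mean $M-2$ gives a lower bound. We have $\|a_1-a_2\|^2\sim2\chi^2_d$. With (7), this shows that the event $\{L_1\le M,\ L_2\le M,\ \|a_1-a_2\|^2\ge d\}$ has probability at least $0.7$. The Bayes risk is therefore at least $0.7(M-1)d/(6M)\ge d/20$. □

We now state the common proposition. Let $d\le n/4$ be a positive integer and let $\eta>0$. Put

$$m=\lceil n/2\rceil,\qquad B=\lfloor n/(2d)\rfloor,\qquad w=\varepsilon\eta n/d,\qquad I=[m-\sqrt n,\,m+\sqrt n].$$

Then $n/4\le Bd\le n-m$. Let $O$ be a Haar distributed orthogonal matrix. For $x\in\mathbb R^n$, split $Ox$ into a block $x^0\in\mathbb R^m$, blocks $x^1,\dots,x^B\in\mathbb R^d$, and a remainder.

Fix a $K$-refit procedure and a point $y\in\mathbb R^n$. Let $W_0=0$ and $W_k=U_k(y,\omega)-y$ for $1\le k\le K$. Take $Z\sim N(0,I_n)$, $O$ and $\omega$ independent, and define

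$$c_k=\|Z^0+W_k^0\|^2,\qquad \mathcal N=\{t\in I:\ t<c_k\le t+w\text{ for some }0\le k\le K\}.$$

In the rest of the proofs, $c_0$ denotes $\|Z^0\|^2$, and the constant in (6) is written $\gamma$. We write $|\mathcal N|$ for Lebesgue measure.

PROPOSITION 1. *There are absolute constants $C_1,c,n_1>0$ with the following property. Suppose that $n\ge n_1$, $K\le\sqrt n$, $\sqrt n\le d\le n/4$, $\eta\le\min\{\Lambda,\Lambda^2/\log2K\}$ and $C_1\log n\le w\le\sqrt n/2$. Suppose also that, for every $y$,*

$$P\big(|c_0-m|\le\sqrt n/2,\ \ B|\mathcal N|>\sqrt n\big)\le1/20. \tag{8}$$

*Then the procedure has regret at least $cw\sqrt n$, even if it is also given the values $f_j(Y)$.*

5.2. *Proof of Theorem 1.* Fix $j$ and $\theta$. The vectors $U_1-\theta=Z+h^{1/2}\xi_1$ and $V_1-\theta=Z-h^{-1/2}\xi_1$ are jointly normal and uncorrelated. So $V_1\sim N(\theta,s^2I_n)$ is independent of $(U_1,\xi_2,\dots,\xi_K,N)$. These variables determine $p^{(1)}$ and all the $\tilde f_i(U_1)$. Write $\ell(u)=\|\tilde f_j(u)-\theta\|^2$. Lemma 1, applied conditionally, and the bound $p_j^{(0)}\ge(1-h)q_j^{(1)}$ give

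$$R(\hat\theta^*,\theta)\le E\ell(U_1)+4s^2\Big\{E\log\frac{p_j^{(0)}}{p_j^{(1)}}+\log\frac1{1-h}\Big\}. \tag{9}$$

For $\nu\ge1$, let $g_\nu(u)$ be the expectation of $\log(1/p_j^{(0)})$ when (3) is run with horizon $\nu$ from $U_0=u$. Let $g_0=\log(1/\pi_j)$. The fixed-share step ensures that $0\le g_\nu\le\log(1/(h\pi_j))$.

Given $N=\nu$, the vector $p^{(1)}$ is the final vector of the same recursion with horizon $\nu-1$, started from $U_1$ and driven by $\xi_2,\dots,\xi_\nu$. By Lemma 2,

$$E\Big(\log\frac{p_j^{(0)}}{p_j^{(1)}}\,\Big|\,N=\nu\Big)=Eg_{\nu-1}(U_1)-Eg_\nu(Y)\le Eg_{\nu-1}(Y)-Eg_\nu(Y)+\frac{h\sqrt n}2\log\frac1{h\pi_j}.$$

Averaged over $\nu=1,\dots,K$, the differences telescope to at most $K^{-1}\log(1/\pi_j)$. Since $h\le1/4$, we have $4s^2\le5/h$ and $\log(1/(1-h))\le4h/3$. So (9) becomes

$$R(\hat\theta^*,\theta)\le E\ell(U_1)+\mathrm{pen}_j-15. \tag{10}$$

It remains to bound $E\ell(U_1)$. We always have $\ell(u)\le(\|u-\theta\|+2\sqrt n)^2$. As $E\|Z\|^4\le3n^2$, it follows that

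$$\{E\ell(Y)^2\}^{1/2}\le11n,\qquad\{E\ell(U_1)^2\}^{1/2}\le11(1+h)n\le14n.$$

If $\|Z\|\le2\sqrt n$, then $\theta$ lies in the ball onto which $f_j(Y)$ is projected, so the projection does not increase the loss. Otherwise $\ell(Y)\le4\|Z\|^2$, and this case has probability at most $e^{-n/2}$. Hence

$$E\ell(Y)\le R(f_j,\theta)+4\sqrt3\,ne^{-n/4}\le R(f_j,\theta)+11.$$

Lemma 2 gives $E\ell(U_1)\le E\ell(Y)+11hn^{3/2}$. Together with (10), this proves (a).

For (b), use $\log(1+h)\ge h/(1+h)$. The ratio of the densities of $U_1$ and $Y$ at $u$ is then at most

$$\exp\Big\{\frac{h}{2(1+h)}\big(\|u-\theta\|^2-n\big)\Big\}.$$

This is at most $e^{4h\sqrt{n\log n}}$ on the set where $\|u-\theta\|^2\le n+8\sqrt{n\log n}$. By the chi-square tail bound with $x=2\log n$, the vector $U_1$ falls outside this set with probability at most $n^{-2}$. The Cauchy–Schwarz inequality now gives $E\ell(U_1)\le e^{4h\sqrt{n\log n}}E\ell(Y)+14$, and (b) follows from (10). □

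5.3. *Proof of Theorem 2.* Put $D=n^{3/4}\sqrt{\Lambda/K}$ and take $h$ as in (4). If $h>1/(2\sqrt n)$, then $D>n/2$, and the estimator $Y$ has regret at most $n\le2D$. Otherwise

$$hn^{3/2}\le D+\sqrt n,\qquad \Lambda/(Kh)\le D,\qquad\log(M/h)\le\log(nM),$$

and Theorem 1(a) gives (5). □

5.4. *Proof of Proposition 1.* We construct random candidates, one of which is occasionally right where the others only appear to be. The procedure can identify it only if some refit falls in one of a few narrow, randomly placed shells around $\theta$.

*The candidates.* Let $t_1,\dots,t_B$ be uniform on $I$, let $J$ be uniform on $\{1,\dots,M\}$, and let $\Gamma_{b,j}$ be copies of $\Gamma$. All are independent of one another and of $(O,Z,\omega)$. Given $\theta$, put $c(u)=\|(u-\theta)^0\|^2$. For $b=1,\dots,B$ define

$$f_j(u)^b=\begin{cases}\theta^b,& c(u)\le t_b,\\ \theta^b,& t_b<c(u)\le t_b+w,\ j=J,\\ \Gamma_{b,j}(u^b),& t_b<c(u)\le t_b+w,\ j\ne J,\\ u^b,& c(u)>t_b+w.\end{cases}$$

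On block $0$ and on the remainder, $f_j(u)$ agrees with $u$. We call $(t_b,t_b+w]$ the $b$th window. For every $\theta$, the risk of $f_J$ averaged over the construction is

$$\bar R=n-d\sum_{b=1}^BP(c_0\le t_b+w). \tag{11}$$

*A Bayes problem.* Fix $y$ and let $\theta=y-Z$. The procedure sees the candidates at $y+W_k$ for $0\le k\le K$, and $c(y+W_k)=c_k$. Estimating $\theta$ amounts to estimating $Z$. We claim that every estimator $\hat Z$ based on $\omega$ and these values satisfies

$$E\|\hat Z-Z\|^2\ge\bar R+cw\sqrt n. \tag{12}$$

We bound the error block by block. Revealing extra information can only lower the Bayes risk.

The fits carry no information about the remainder block of $Z$, so the error there is at least its dimension.

For block $0$, reveal $\omega$ and all random variables other than $Z^0$. The fits depend on $Z^0$ only through the positions of the numbers $c_k$ relative to the points $t_b$ and $t_b+w$. There are at most $(2B+1)^{K+1}\le n^{K+1}$ such patterns. The last Gaussian fact in Section 5.1 bounds the expected squared norm of the conditional mean by twice the entropy of the pattern. So the error on block $0$ is at least

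$$m-2(K+1)\log n\ge m-4\sqrt n\log n.$$

For a block $b\ge1$, reveal $\mathcal G=(\omega,O,Z^0,t_1,\dots,t_B)$. Let $c_*=\min_{0\le k\le K}c_k$. If $c_*>t_b+w$, the fits are independent of $Z^b$ given $\mathcal G$, and the conditional error is at least $d$. We shall define a $\mathcal G$-measurable event $H_b\subset\{c_*\le t_b+w\}$ on which the conditional error is at least $d/20$. Summing over the blocks and subtracting (11) then gives

$$E\|\hat Z-Z\|^2-\bar R\ \ge\ \frac d{20}\sum_bP(H_b)-d\sum_bP(c_*\le t_b+w<c_0)-4\sqrt n\log n. \tag{13}$$

Let $\zeta=\max_k|\langle Z^0,W_k^0\rangle|/\|W_k^0\|$, where $0/0=0$. Given $(\omega,O)$, this is a maximum of at most $K$ absolute standard normal variables, so $E\zeta^2\le C\log n$. Expanding the square in $c_k$ gives

$$c_k-c_0\ge-\zeta^2,\qquad c_k-c_0\ge\tfrac12\|W_k^0\|^2-2\zeta^2. \tag{14}$$

The variable $t_b$ is independent of the $c_k$ and has density at most $1/(2\sqrt n)$. So the middle term of (13) is at most

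$$dB\,E\zeta^2/(2\sqrt n)\le C\sqrt n\log n. \tag{15}$$

*The event $H_b$.* Let $G_b$ be the event on which

$$|c_0-m|\le\sqrt n/2,\qquad B|\mathcal N|\le\sqrt n,\qquad\zeta^2\le w/4,\qquad\|W_k^b\|^2\le\frac{8d}n\|W_k^0\|^2\ \text{ for all }k.$$

By the central limit theorem, the first condition has probability at least $0.35$ for large $n$. By (8), adding the second loses at most $1/20$. The third fails with probability at most $1/40$ if $C_1$ is large.

For the fourth, note that $O$ is independent of $W_k$. If $W_k\ne0$, the ratio $\|W_k^b\|^2/\|W_k^0\|^2$ is distributed as $\chi_d^2/\chi_m^2$. So the fourth condition fails with probability at most $K(e^{-d/8}+e^{-m/16})\le1/40$ for large $n$. Hence $P(G_b)\ge1/4$.

Let $H_b$ be the event that $G_b$ holds, $c_0-w\le t_b\le c_0-w/2$, and $t_{b'}\notin\mathcal N$ for every $b'\ne b$. The event $G_b$ does not involve the thresholds. On $G_b$, the interval prescribed for $t_b$ lies in $I$ and has probability $w/(4\sqrt n)$. Independently, the other thresholds avoid $\mathcal N$ with probability at least $1-B|\mathcal N|/(2\sqrt n)\ge1/2$. Therefore

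$$P(H_b)\ge w/(32\sqrt n). \tag{16}$$

Suppose that $H_b$ holds. By (14), every $c_k\ge c_0-w/4>t_b$. No $c_k$ lies in a window other than the $b$th. So, given $\mathcal G$, the pair $(Z^b,J)$ affects the fits only through block $b$ at the indices

$$S=\{k:\ c_k\le t_b+w\},$$

and all other parts of the fits are independent of these values and of $(Z^b,J)$.

The set $S$ contains $0$. For $k\in S$ we have $c_k-c_0\le w/2$, so (14) gives $\|W_k^0\|^2\le2w$. Hence $\|W_k^b\|^2\le16wd/n=16\varepsilon\eta$. This is the experiment of Lemma 3, with $x_k=y^b+W_k^b$ for $k\in S$ and $\vartheta=y^b-Z^b$. The conditional error on block $b$ is thus at least $d/20$, as required.

Now combine (13), (15), (16) and $Bd\ge n/4$:

$$E\|\hat Z-Z\|^2-\bar R\ge\frac{w\sqrt n}{2560}-C\sqrt n\log n.$$

Since $w\ge C_1\log n$, this proves (12) when $C_1$ is large enough.

*From the Bayes problem to the regret.* Fix $r>0$. Projecting $\hat Z$ onto the ball of radius $r$ about the origin does not increase its error when $\|Z\|\le r$. Applying (12) to the projected estimator gives, for every $y$,

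$$E\big[\|\hat Z-Z\|^2\,1\{\|Z\|\le r\}\big]\ge\bar R+cw\sqrt n-4E\big[\|Z\|^2\,1\{\|Z\|>r\}\big]. \tag{17}$$

Return to model (1). Draw $\theta$ uniformly from the ball of radius $A>r$ about the origin, and draw the candidates as above. In the integral for the average risk, substitute $y=\theta+z$ and keep only the region $\|y\|\le A-r$, $\|z\|\le r$. The average risk of the procedure is then at least $(1-r/A)^n$ times the right side of (17), which is positive for large $r$.

The average risk of $f_J$ is $\bar R$. The regret is at least the difference of these two averages. Letting $A\to\infty$ and then $r\to\infty$ completes the proof. □

5.5. *Proof of Theorem 3.* Take

$$\eta=\min\{\Lambda,\Lambda^2/\log2K\},\qquad d=\big\lceil n^{3/4}\sqrt{K\eta}\,\big\rceil.$$

If the constant $\gamma$ in (6) is small, then (6) forces $n\ge n_1$, $K\le\sqrt n$ and $d\le n/4$. We have $\eta\ge(\log2)^2/\log2K$, and so $K\eta\ge\log2$. It follows that $\sqrt n\le d\le2n^{3/4}\sqrt{K\eta}$. By (6),

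$$w\ge\frac\varepsilon2\,n^{1/4}\sqrt{\eta/K}\ge c\Big(\frac{\sqrt n}{K\log n}\Big)^{1/2}\ge\frac{c\log n}{\sqrt\gamma}.$$

This exceeds $C_1\log n$ for small $\gamma$.

For every procedure, $|\mathcal N|\le(K+1)w$, and

$$B(K+1)w\le\varepsilon K\eta n^2/d^2\le\varepsilon\sqrt n.$$

This gives both (8) and $w\le\sqrt n/2$. By Proposition 1 the regret is at least $cw\sqrt n\ge c'n^{3/4}\sqrt{\eta/K}$, which is the stated bound. □

5.6. *Proof of Theorem 4.* Take

$$\eta=\frac1{3\log n},\qquad d=\big\lceil25n^{3/4}\sqrt{\log n}\,\big\rceil,$$

so that $w\asymp n^{1/4}/(\log n)^{3/2}$. For large $n$, all hypotheses of Proposition 1 other than (8) are immediate.

Here $W_k=h^{1/2}\xi_k$ for $k\ge1$. By a union bound, with probability tending to one uniformly in $h$ and $K\le\sqrt n$,

$$\zeta\le2\sqrt{\log n},\qquad\max_{1\le k\le K}\big|\,\|\xi_k^0\|^2-m\big|\le4\sqrt{n\log n}.$$

Work on this event, and assume $|c_0-m|\le\sqrt n/2$.

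If $hm\ge16\sqrt n$, then (14) gives $c_k\ge c_0+hm/4-8\log n>m+\sqrt n+w$ for all $k\ge1$. In this case $|\mathcal N|\le w$.

If $hm<16\sqrt n$, then $h\le32/\sqrt n$. For all $k\ge1$ and large $n$,

$$|c_k-c_0-hm|\le4h\sqrt{n\log n}+2\zeta\sqrt{hn}\le24n^{1/4}\sqrt{\log n}.$$

In this case $|\mathcal N|\le2w+48n^{1/4}\sqrt{\log n}$.

In both cases $|\mathcal N|\le50n^{1/4}\sqrt{\log n}$, and so $B|\mathcal N|\le\sqrt n$. Thus (8) holds, and Proposition 1 gives a regret of at least $cw\sqrt n\ge c'n^{3/4}/(\log n)^{3/2}$. □
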